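# Stability and instability of the exact matter waves in the harmonic and Gaussian potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasi-one-dimensional Gross-Pitaevskii (GP) equation with a harmonic plus Gaussian potential and a Gaussian nonlinearity has exact $n$-peak solutions, whose stability has been examined by simulation. We prove stability and instability in explicit ranges of the elliptic modulus, with thresholds independent of $n$. In the strongly nonlinear regime the classification is complete: the one-peak solutions are orbitally stable, the repulsive two-peak solution is spectrally stable, and all the others are linearly and nonlinearly unstable. We also prove stability of the one- and two-peak solutions at weaker nonlinearity. The results hold for every trap frequency and extend to the modulated equation with gain or loss.

## I. Introduction

A cigar-shaped Bose-Einstein condensate is described in the mean-field approximation [1] by the GP equation

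$$i\psi_t=-\tfrac12\psi_{xx}+V\psi+g|\psi|^2\psi+i\Gamma(t)\psi .\tag{1}$$

Belmonte-Beitia *et al.* [2,3] solved Eq. (1) with a harmonic trap and an attractive Gaussian nonlinearity by a similarity transformation. Yan and Jiang [4] treated both signs of the interaction in the model

$$V=\frac{\omega^2x^2}{2}-\frac{\varepsilon\omega}{2}e^{-2\omega x^2},\qquad g=\frac{G\sqrt\omega}{2}e^{-3\omega x^2},\qquad\Gamma=0,\tag{2}$$

and in its time-dependent version. Let $K,E$ be the complete elliptic integrals of modulus $k\in(0,1)$, and put $k'^2=1-k^2$ and $\nu=2nK/\sqrt\pi$. Their solutions are

$$\psi_n=\frac{\nu\,\omega^{1/4}}{\sqrt{|G|}}\,e^{\omega x^2/2+i\omega t/2}\,Q\big(nK\operatorname{erf}(\sqrt\omega x)\big),\qquad\varepsilon=\nu^2\beta,\tag{3}$$

where $n=1,2,\dots$ and

$$\begin{aligned}G>0:&\quad Q(y)=\sqrt2\,k\operatorname{sn}(y+nK),&&\beta=1+k^2,\\G<0:&\quad Q(y)=\sqrt2\,k\operatorname{cn}(y+nK-K),&&\beta=1-2k^2.\end{aligned}$$

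To our knowledge, the evidence on their stability is numerical. For $\varepsilon=0$, Ref. [3] found $n=1$ stable and the higher solutions unstable. Reference [4] found stable examples with $n=1,2$ and reported bounded stability intervals in $\omega$. Related exact solutions are discussed in Ref. [5].

The rigorous ground-state results of Refs. [6,7] assume a bounded potential or a constant nonlinearity, respectively. Reference [8] treats elliptic waves of the constant-coefficient equation. The general criteria [9–11] involve the sign of a slope, which Eq. (3) does not supply, because varying $k$ changes the potential.

In this paper we estimate that slope directly, and we treat separately the two-peak cases in which it is inconclusive. We work in $\Sigma=\{u\in H^1(\mathbb R):xu\in L^2\}$ and call a solution:

- *orbitally stable* if data close to it in $\Sigma$ stay close to it for all time, up to a phase;
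- *spectrally stable* if its linearization has purely imaginary spectrum;
- *unstable* if its linearization has a positive eigenvalue and it is not orbitally stable.

**Theorem.** *For every $\omega>0$, the solutions (3) have the following properties.*

| | Interaction | Peaks | Modulus | Conclusion |
|---|---|---|---|---|
| (a) | $G>0$ | $n=1$ | all $k$ | orbitally stable |
| (b) | $G>0$ | every $n\ge3$ | $k'^2\le10^{-5}$ | unstable |
| (c) | $G>0$ | $n=2$ | $k'^2\le10^{-5}$ | spectrally stable |
| (d) | $G<0$ | every $n\ge2$ | $k^2\ge0.97$ | unstable |
| (e) | $G<0$ | $n=1$ | $k^2\le0.8$ or $k'^2\le10^{-5}$ | orbitally stable |
| (f) | either sign | $n=2$ | all sufficiently small $k$ | spectrally stable |

Part (a) is a routine application of Ref. [10]; the other parts are our contribution. In terms of the potential, (d) applies when $\varepsilon\le-12n^2$, and (b) and (c) apply when $\varepsilon\ge130n^2$. All constants below come from elementary functions and tabulated values [12].

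Section II reduces the problem to a finite interval and gives the stability criterion. Section III proves the theorem. Section IV treats time-dependent coefficients, and Section V lists what remains open.

## II. Similarity reduction and stability criterion

### A. Similarity transformation of the evolution problem

We apply the change of variables of Refs. [2–4] to arbitrary solutions. Put

$$\xi=\sqrt\omega x,\qquad\eta=\operatorname{erf}\xi,\qquad y=nK\eta,\qquad\tau=\nu^2\omega t/2,$$

and replace $Q$ in Eq. (3) by a complex function $\phi(y,\tau)$. Since $y_\xi=\nu e^{-\xi^2}$, Eqs. (1) and (2) become

$$iw\phi_\tau=-\phi_{yy}-\beta\phi+\sigma|\phi|^2\phi,\qquad y\in I=(-nK,nK),\tag{4}$$

with $\sigma=\operatorname{sgn}G$ and $w=e^{2\xi^2}$. For $u=e^{\xi^2/2}\phi$ we have

$$\int\big(|u_\xi|^2+(1+\xi^2)|u|^2\big)\,\mathrm d\xi=\nu\int_I|\phi_y|^2\,\mathrm dy,\qquad\int|u|^2\,\mathrm d\xi=\frac1\nu\int_Iw|\phi|^2\,\mathrm dy.$$

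Thus $\Sigma$ corresponds to $H_0^1(I)$. Multiplication by $w$ is compact from $H_0^1$ to $H^{-1}$, because $\Sigma$ is compactly embedded in $L^2$. The flow is global [13], and it is smooth in the data because $\Sigma$ is an algebra.

Equation (4) contains neither $\omega$ nor $|G|$. The bounds on $\omega$ reported in Ref. [4] therefore cannot be thresholds of orbital or spectral stability.

Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(I,\mathrm dy)$, and $r=nK-|y|$. A *cell* is an interval between consecutive zeros of $Q$, and has length $2K$. We write $s,c,d$ for $\operatorname{sn},\operatorname{cn},\operatorname{dn}$. Their argument is measured from a zero of $Q$ if $G>0$, and from the center of a cell if $G<0$.

### B. The weight

Write $w=W(\eta)$ and $\alpha(\eta)=(1-\eta)W'/W$. The function $W$ is even, and $W\ge W(0)=1$.

**Lemma 1.** *On $[0,1)$, both $W$ and $W'$ are increasing and convex, and*

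$$\frac{\pi\eta}{1+\eta}\le\alpha\le2,\qquad W\le\frac1{(1-\eta^2)^2},\qquad\int_0^\eta W^2\le(1-\eta)W(\eta)^2.\tag{5}$$

*Proof.* The operator $\partial_\eta=\frac{\sqrt\pi}2e^{\xi^2}\partial_\xi$ preserves power series in $\xi$ with nonnegative coefficients. This gives the first assertion.

We have $W'/W=2\sqrt\pi\,\xi e^{\xi^2}$ and the classical formulas

$$1-\eta^2=\frac4\pi\int_0^1\frac{e^{-\xi^2(1+t^2)}}{1+t^2}\mathrm dt,\qquad(1-\eta)^2=\frac4\pi\int_1^\infty\frac{e^{-\xi^2(1+t^2)}}{1+t^2}\mathrm dt.\tag{6}$$

Consequently

$$\frac{(1-\eta^2)W'}{\eta W}=4\,\frac{\int_0^1e^{-\xi^2t^2}(1+t^2)^{-1}\mathrm dt}{\int_0^1e^{-\xi^2t^2}\mathrm dt}\in[\pi,4],$$

where the lower bound is Chebyshev's integral inequality. The first two estimates in (5) follow.

The third holds for $\eta\le1/2$ by monotonicity. For $\eta\ge1/2$ we have $\alpha\ge1$, so its right side has derivative $(2\alpha-1)W^2\ge W^2$. ∎

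### C. The stability criterion

Linearizing Eq. (4) at $Q$, with real part $a$ and imaginary part $b$, gives

$$L_-b=\lambda wa,\qquad L_+a=-\lambda wb,\qquad L_\pm=-\partial_y^2-\beta+(2\pm1)\sigma Q^2,\tag{7}$$

with Dirichlet conditions. The spectrum is discrete. The *index* of an operator is its number of negative eigenvalues.

**Lemma 2.** *The operator $L_-$ has index $n-1$ and kernel spanned by $Q$. The operator $L_+$ is invertible. For $G<0$ it has index $n$. For $G>0$ it has index $n-1$ and spectrum in $[-k'^4,0)\cup[3k^2,\infty)$.*

*Proof.* We use Sturm's oscillation and comparison theorems. The first claim follows from $L_-Q=0$. The Lamé operator $\Lambda=-\partial^2+6k^2s^2$ multiplies $cd$, $sd$, $sc$ by $1+k^2$, $1+4k^2$, $4+k^2$, respectively.

For $G<0$, $L_+=\Lambda-1-4k^2$. Its $n$th eigenfunction is $cd$, with eigenvalue $-3k^2$. The null solution $sd$ has only $n$ zeros in $\bar I$, so the next eigenvalue is positive.

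For $G>0$, $L_+=\Lambda-1-k^2$. Its $n$th eigenfunction is $sd$, with eigenvalue $3k^2$. The null solution $cd$ has $n$ interior zeros, so the preceding eigenvalues are negative.

Finally, put $\rho=\sqrt{1-k^2k'^2}\ge1-k^2/2$. Then $L_+$ multiplies the positive function $1-(1+k^2-\rho)s^2$ by $-3k'^4/(1+k^2+2\rho)\ge-k'^4$. This bounds the spectrum from below. ∎

Define

$$M=wL_+^{-1}w,\qquad D=\langle MQ,Q\rangle.$$

The next lemma is the Vakhitov-Kolokolov criterion [10] together with the Jones-Grillakis parity criterion [11], adapted to the singular weight.

**Lemma 3.** *If $n=1$ and $\sigma D>0$, then $\psi_n$ is orbitally stable. If $\sigma D<0$, then $\psi_n$ is unstable, for any $n$.*

*Proof.* By Ref. [10], orbital stability holds if $L_-\ge0$ has kernel spanned by $Q$ and $L_+$ is positive definite on $\{a:\langle wQ,a\rangle=0\}$. Let $n=1$. For $G>0$ we have $L_+>0$. For $G<0$ and $D<0$, this hyperplane is the $L_+$-orthogonal complement of the negative direction $L_+^{-1}wQ$. Since the index is one, $L_+$ is positive definite on it.

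Now let $\sigma D<0$, and consider on real pairs in $H_0^1$ the map

$$(a,b)\mapsto(-\partial^2)^{-1}(L_+a+\lambda wb,\ L_-b-\lambda wa).$$

It is the identity plus a compact operator. If the potentials in $L_\pm$ are multiplied by $t\in[0,1]$, a null vector satisfies

$$\lambda\int w(a^2+b^2)=-2t\sigma\int Q^2ab.$$

This is impossible for $\lambda>2$. At $t=0$ there is no null vector for any real $\lambda$. The Leray-Schauder degree is therefore $+1$ for $\lambda>2$.

For small $\lambda>0$, eliminating $a$ shows that the degree is $(-1)^j$, where $j$ is the sum of the indices of $L_+$ and $L_-+\lambda^2M$. The zero eigenvalue of $L_-$ acquires the sign of $D$, so Lemma 2 gives $j=2n-1$ for either sign of $G$. The degree changes, and hence (7) has an eigenvalue $\lambda>0$.

Modulo phase rotations, the time-one map of (4) is a smooth map with fixed point $Q$, and its derivative has the eigenvalue $e^\lambda>1$. A fixed point of a $C^2$ map on a Banach space is unstable when the derivative has spectral radius greater than one [14]. ∎

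## III. Stationary potential, nonlinearity and stability

The expansion of $K$ at $k=1$ [12] gives $\ln(4/k')\le K\le k^{-2}\ln(4/k')$. Hence

$$k'^2\le10^{-5}\quad\Longrightarrow\quad K>7,\quad k'^2K^4<0.027.\tag{8}$$

We also use Hardy's inequality $\int_0^\ell a^2r^{-2}\,\mathrm dr\le4\int_0^\ell a'^2\,\mathrm dr$ for $a(0)=0$.

### A. The repulsive interaction

For $n=1$ we have $L_+>0$ and $D>0$, which proves (a). Assume now that $n\ge2$ and $k'^2\le10^{-5}$.

For $f\in H^{-1}$, write $\langle L_+^{-1}f,f\rangle=D_+(f)-D_-(f)$, separating the positive and negative eigenvalues of $L_+$. Then $D_+(f)$ is the supremum of $\langle f,a\rangle^2$ over $a$ in the positive spectral subspace with $\langle L_+a,a\rangle=1$. By Lemma 2 and $L_+\ge-\partial^2-2$, such $a$ satisfy

$$\|a\|^2\le\tfrac12,\qquad\|a'\|^2\le2.\tag{9}$$

Let $h=cd$ within distance $K$ of one interior zero of $Q$, and $h=0$ elsewhere. Then $\langle L_+h,h\rangle=0$ and $\|h\|^2\le\int_{-K}^Kc^2d=\pi/2$. Lemma 2 gives $\langle|L_+|h,h\rangle\le\pi k'^4$. The Cauchy-Schwarz inequality yields $\langle f,h\rangle^2\le\pi k'^4(D_++D_-)$, that is,

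$$\langle L_+^{-1}f,f\rangle\le2D_+(f)-\frac{\langle f,h\rangle^2}{\pi k'^4}.\tag{10}$$

#### 1. The case $n\ge3$

Take $f=ws$, center $h$ at $\eta_1=1-2/n\ge1/3$, and put $w_1=W(\eta_1)$.

On the two outer cells, $w\le w_1(2K/r)^2$ because $\alpha\le2$, and $|s|\le\min(r,1)$. By the Cauchy-Schwarz and Hardy inequalities, these cells contribute at most $16K^2w_1\|a'\|$ to $|\langle f,a\rangle|$. Over the other cells, (5) gives $\int w^2\,\mathrm dy\le4Kw_1^2$. By (9),

$$\sqrt{D_+(f)}\le\big(16\sqrt2K^2+\sqrt{2K}\big)w_1\le23K^2w_1.$$

On the support of $h$ the function $w_y$ is convex. Also $\alpha(\eta_1)\ge\pi/4$ and $\int_0^Kc^2\ge\pi/4$. Integration by parts gives

$$\langle f,h\rangle=\frac12\int_{-K}^Kw_yc^2\ge\frac{\alpha(\eta_1)w_1}{2K}\int_0^Kc^2\ge\frac{\pi^2w_1}{32K}.$$

By (10), $D<0$ whenever $(k'^2K^3)^2<\pi^3/(1024\cdot1058)$, and in particular when $k'^2K^3<0.005$. This holds by (8), and Lemma 3 proves (b).

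#### 2. The case $n=2$

Eliminating $a$ from (7) gives

$$L_-b=\zeta Mb,\qquad\zeta=-\lambda^2.$$

We must show that $\zeta\ge0$. On odd functions this follows from $L_-\ge0$ and $L_+>0$.

For even functions, we first show that $L_--\zeta_0M$ is coercive when $\zeta_0=7k'^4$. Center $h$ at $y=0$. For real even $b$, put

$$\mathcal A=\int_0^Kb'^2,\qquad\mathcal B=\int_K^{2K}s^2\big((b/s)'\big)^2,\qquad\mathcal C=\int_0^Kwb\,cd,\qquad N=\mathcal A+\mathcal B+\mathcal C^2.$$

Since $\int_0^Kw\,cd\ge1$, we have $|b|\le|\mathcal C|$ at some point of $[0,K]$. Since $s$ decreases on $[K,2K]$, it follows that everywhere

$$|b|\le|\mathcal C|+\sqrt{K\mathcal A}+\sqrt{K\mathcal B},\qquad b^2\le(1+2K)N.\tag{11}$$

Write $L_-=-\partial^2-U$, where

$$U=d^2+k^2c^2=2kcd+(d-kc)^2\le2cd+k'^2.$$

From $L_-s=0$ we get $\int_K^{2K}(b'^2-Ub^2)=\mathcal B$. As $\int_K^{2K}U\le2E\le\pi$, Eq. (11) gives

$$\|b'\|^2\le2\big[1+\pi(1+2K)\big]N\le14KN.\tag{12}$$

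On $[0,K]$ use $s$ as the variable, so that $\mathrm ds=cd\,\mathrm dy$, and let $\bar b=\int_0^1b\,\mathrm ds$. The first nonzero even Legendre eigenvalue is $6$. Hence

$$\mathcal A\ge\int_0^1(1-s^2)b_s^2\,\mathrm ds\ge6\int_0^1(b-\bar b)^2\,\mathrm ds.$$

On this interval $1\le w\le16/9$, and $\mathcal C=\bar b\int w\,\mathrm ds+\int(w-1)(b-\bar b)\,\mathrm ds$. Thus $|\bar b|\le|\mathcal C|+\frac79\sqrt{\mathcal A/6}$, and

$$2\int_0^1b^2\,\mathrm ds\le\tfrac13\mathcal A+2\bar b^2\le\tfrac34\mathcal A+4\mathcal C^2.$$

Together with (8) and (11), this yields

$$\langle L_-b,b\rangle\ge2\big[\tfrac14\mathcal A+\mathcal B-4\mathcal C^2-k'^2K(1+2K)N\big]\ge0.4N-8.5\,\mathcal C^2.$$

Next, $w\le(2K/r)^2$ and Hardy's inequality give $|\langle wb,a\rangle|\le16K^2\|a'\|\|b'\|$. By (9) and (12), $D_+(wb)\le7168K^5N$. Since $\langle wb,h\rangle=2\mathcal C$, Eqs. (10) and (8) give

$$\langle(L_--\zeta_0M)b,b\rangle\ge(0.4-100352\,k'^4K^5)N+\Big(\frac{28}\pi-8.5\Big)\mathcal C^2\ge\frac N6.$$

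By (12), $\mathcal P=L_--\zeta_0M$ is coercive on even functions.

The numbers $1/(\zeta-\zeta_0)$ are eigenvalues of $\mathcal P^{-1}M$, which is self-adjoint in the inner product defined by $\mathcal P$. So every $\zeta$ is real. At most one is below $\zeta_0$, because $M$ has at most one negative direction.

Finally, $L_--\zeta M$ has a negative even direction at $\zeta=0$ and none at $\zeta_0$. The eigenvalue below $\zeta_0$ therefore lies in $(0,\zeta_0)$. This proves (c).

### B. The attractive interaction

#### 1. The case $n\ge2$

On each cell, with local coordinate $z\in(-K,K)$, take the functions $c$ and $sc$, extended by zero. On the cell, $L_+c=-4k^2c^3$ and $L_+(sc)=3k'^2sc$.

These $2n$ functions are $L_+$-orthogonal, and $n$ of them are negative directions. By Lemma 2, $L_+$ is positive on their $L_+$-orthogonal complement. Decomposing $L_+^{-1}wQ$ accordingly gives

$$\frac D{2k^2}\ge\sum_{j=1}^n\left[\frac{p_j^2}{3k'^2\int s^2c^2}-\frac{m_j^2}{4k^2\int c^4}\right],\qquad m_j=\int wc^2,\quad p_j=\int wsc^2,\tag{13}$$

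with integrals over cell $j$. We have $\int s^2c^2\le\frac12\int c^4$. Indeed, $c/d$ decreases, so

$$\int_0^K(c^4-2s^2c^2)\,\mathrm dz=\int_0^1(1-3s^2)\frac cd\,\mathrm ds\ge0.$$

Let $m,p$ be the values of $m_j,p_j$ on the rightmost cell, and write $w_\pm=w(\pm z)$ for $z\ge0$. On every cell, $w_++w_-$ increases with $z$ by convexity.

*The inner cells.* By Chebyshev's inequality, $m_j$ is at most $\int c^2$ times the mean of $w$ on the cell. Also $m\ge W(1-1/n)\int c^2$. Therefore

$$\sum_{\rm inner}\frac{m_j^2}{m^2}\le\frac{n\int_0^{1-2/n}W^2}{W(1-1/n)^2}\le\frac12.$$

For $n\ge4$, the last step follows from (5) and the fact that $(1-\eta)W$ increases on $[1/2,1)$. For $n=3$, the quotient is at most $[W(1/2)/W(2/3)]^2\le4/9$. For $n=2$ it is zero.

Keeping only the two outer positive terms in (13), we find that $D>0$ if

$$\frac pm>\sqrt{\frac{15}{32}}\,\frac{k'}k.\tag{14}$$

*The outer cell.* Put $\theta=z/K$ and $t_\pm=(1\pm\theta)/2$. The points $\pm z$ correspond to $\eta_\pm=1-(1\mp\theta)/n\ge t_\pm$. By (5) and the Cauchy-Schwarz inequality,

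$$\partial_\theta\ln\frac{w_+}{w_-}=\frac{\alpha(\eta_+)}{1-\theta}+\frac{\alpha(\eta_-)}{1+\theta}\ge\frac{2\pi}{1-\theta^2}\sum_\pm\frac{t_\pm^2}{1+t_\pm}\ge\frac{2\pi/3}{1-\theta^2}.$$

Hence $w_+/w_-\ge(1+\theta)/(1-\theta)$, or $w_+-w_-\ge\theta(w_++w_-)$. Chebyshev's inequality now gives

$$\frac{Kp}m\ge\frac{\int_0^Kzsc^2\,\mathrm dz}{\int_0^Kc^2\,\mathrm dz}\ge\frac12-\frac{k'^2K^2}\pi.$$

The last step uses $c^2\ge cd-k'^2/2$, $\int_0^Kz\,scd=\frac12\int_0^Kc^2$ and $\int_0^Kc^2\ge\pi/4$.

The function $k'K/k$ decreases with $k$, and $K=3.1558\ldots$ at $k^2=0.97$. So $k'K/k<0.556$ for $k^2\ge0.97$. Then $Kp/m>0.40$, whereas (14) requires only $Kp/m>0.381$. This proves (d).

#### 2. The case $n=1$

Here $D=4k^2J$, where $J=\int_0^Kwcv$ and $v=L_+^{-1}(wc)$ is even. By Lemma 3 it suffices to show that $J<0$.

Put $q=sd$, so that $L_+q=0$. The function $R_0=qv'-q'v$ satisfies

$$R_0'=-w\,scd,\qquad(v/q)'=R_0/q^2.$$

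Let f.p. denote the constant term of $\int_\delta$ as $\delta\to0$. Integration by parts gives

$$J=\text{f.p.}\int_0^K\frac{R_0^2}{q^2},\qquad\text{f.p.}\int_0^K\frac{R_0}{q^2}=0.$$

The boundary terms at $0$ are odd in $\delta$ and have no constant term. Those at $K$ vanish, because $v=O(\sqrt r)$ and $R_0=O(|\ln r|)$.

We use the identities

$$q^{-2}=s^{-2}+k^2d^{-2},\qquad s^{-2}=k^2s^2-(cd/s)',\qquad\int_0^Kd^{-2}=\frac E{k'^2}.\tag{15}$$

They give $T=\text{f.p.}\int_0^Kq^{-2}=K-E+k^2E/k'^2>0$. Every primitive $R$ of $-w\,scd$ differs from $R_0$ by a constant, so

$$J=\text{f.p.}\int_0^K\frac{R^2}{q^2}-\frac1T\Big(\text{f.p.}\int_0^K\frac R{q^2}\Big)^2.\tag{16}$$

This expresses the slope by quadratures for every $k$.

For a point $y_*\in(0,K)$, choose

$$R=\tfrac12c^2+S,\qquad S(y)=\int_y^{y_*}(w-1)\,scd.$$

Then $J\le-J_0+J_1+J_2$, where

$$J_0=\frac14\Big[E+\frac{k'^2(K-E)}{k^2}\Big],\qquad J_1=\text{f.p.}\int_0^K\frac{c^2S}{q^2},\qquad J_2=\text{f.p.}\int_0^K\frac{S^2}{q^2}.$$

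The value of $J_0$ comes from $c^4/q^2=s^{-2}-k^{-2}+k'^4/(k^2d^2)$. The Legendre integrals for $E$ and $K-E$ show that $J_0$ decreases with $k$. Also $J_0\ge1/4$.

Let $A(y)=\text{f.p.}\int_0^yc^2/q^2$. Since $c^2/q^2=s^{-2}-k'^2d^{-2}$, Eq. (15) and $d\ge c$ give

$$A\le A(K)=K-2E,\qquad A\le y-\int_0^yd^2-\frac{cd}s\le y-s-\frac{c^2}s\le y-1.\tag{17}$$

We have $S\ge0$ before $y_*$ and $S\le0$ after it. Integrating by parts on $(0,y_*)$, with (15) for $J_2$, we obtain

$$J_1\le\int_0^{y_*}(w-1)\,scd\,A,\qquad J_2\le\int_0^{y_*}\mu S^2+\int_{y_*}^K\frac{S^2}{q^2},\tag{18}$$

where $\mu=k^2(s^2+d^{-2})$ is increasing.

**The range $k^2\le0.8$.** At $k^2=0.8$ one has $K=2.25720\ldots$ and $E=1.17848\ldots$. Throughout the range, therefore, $K<2E$, $J_1\le0$ and $J_0>0.362$.

Choose $y_*$ at $\xi=1/\sqrt2$, so that $r_*=K-y_*<0.7164$. The function $\chi=\frac12-\xi^2$ satisfies

$$-(e^{-\xi^2}\chi_\xi)_\xi=4e^{-\xi^2}\chi.$$

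On $(0,1/\sqrt2)$ this becomes an inequality "$\ge$" when $e^{-\xi^2}$ is replaced by $\mu e^{-\xi^2}$. Since $S$ vanishes where $\chi$ does, factoring $\chi$ out of $S$ gives the Poincaré inequalities

$$4\int_0^{y_*}\mu S^2\,\mathrm dy\le\int_0^{y_*}\mu S_\xi^2\,\mathrm dy,\qquad4\int_{y_*}^KS^2\,\mathrm dy\le\int_{y_*}^KS_\xi^2\,\mathrm dy.$$

Here $S_\xi^2=(4K^2/\pi)(w-1)^2w^{-1}(scd)^2$. We need three elementary bounds; a star denotes the value at $y_*$.

1. We have $sc\le k'r$. Indeed, $-(sc)'=d(2s^2-1)\le k'$, because $(1-k^2t)(2t-1)^2$ increases on $[\frac12,1]$ when $k^2\le4/5$.

2. We have $\mu d^2\le k^2+\frac14$. On $[y_*,K]$, concavity of $q^2$ in $s^2$ gives $d^2/\min q^2\le\max(s_*^{-2},d_*^2/k'^2)$. Concavity of the Jacobi amplitude gives $s_*\ge\sin(\pi y_*/2K)>\sqrt3/2$. Bound 1 gives $|d'/d|\le k^2r$, so $d_*^2/k'^2\le e^{k^2r_*^2}<1.51$.

3. Two steps of the arithmetic-geometric mean give $K\le\frac\pi2[\sqrt{k'}(1+k')/2]^{-1/2}$. The resulting bound on $k'^2K^5$ is largest at $k'=3/7$, so $k'^2K^5<11.8$.

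The second formula in (6) gives

$$\int_0^1\frac{(W-1)^2}W(1-\eta)^2\,\mathrm d\eta=\frac{2\ln2}\pi-\frac23+\frac4{\pi\sqrt3}\Big(\frac\pi3-\arctan\sqrt{3/5}\Big)<0.06.$$

Inserting these estimates in (18),

$$J_2\le\frac{1.51\times11.8\times0.06}\pi<0.341<J_0.$$

Hence $J<0$.

**The range $k'^2\le10^{-5}$.** Choose $y_*=K-1$. We use (8) and the inequalities $\operatorname{cn}\le\operatorname{sech}\le\operatorname{dn}$ on $[0,K]$.

For $r\le1$ we have $q\ge k'$, because $q^2-k'^2=c^2(k^2s^2-k'^2)$. Also $d=k'/\operatorname{dn}r\le k'\cosh1$, $c\le k'r\cosh1$, and $w\le K^2/(3.44r^2)$. Thus $|S|\le0.7k'^2K^2\ln(1/r)$, and

$$\int_{y_*}^K\frac{S^2}{q^2}\le k'^2K^4<0.027.$$

For $y\le y_*$, Eq. (5) gives $K^2(w-1)\le y^2Z$, with $Z=(1-\eta^2)^{-1}+(1-\eta^2)^{-2}$. The function $Z$ is log-convex in $y$. It equals $2$ at $y=0$, and at $y_*$ it is at most $0.37K^2\le2e^{0.4(K-1)}$. Hence $Z\le2e^{0.4y}$, and

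$$(w-1)c\le\frac{4y^2e^{-0.6y}}{K^2}\le\kappa:=\frac{6.02}{K^2},\qquad0\le S\le\kappa c.$$

Using (17), (18) and $\mu c^2\le5/4$, we find

$$J_1\le\kappa\int_1^Kc\le\frac{2\kappa}e<0.091,\qquad\int_0^{y_*}\mu S^2\le\tfrac54\kappa^2(K-1)<0.114.$$

Therefore $J_1+J_2<0.232<J_0$. This completes the proof of (e).

### C. Weak interaction of either sign

For (f) we use the standard nonresonance argument for small amplitudes (cf. Ref. [15]). What must be proved is the nonresonance itself.

Let $n=2$. In the variable $u=e^{\xi^2/2}\phi$, the operators $\nu^2w^{-1}L_\pm$ become operators $H_\pm$ on $L^2(\mathbb R)$. They differ by $O(k^2)$ in norm from

$$H=-\partial_\xi^2+1+\xi^2-4\pi e^{-2\xi^2}.$$

The lowest odd eigenvalue of $H$ is $0$, with eigenfunction $e^{\xi^2/2}\sin(\pi\operatorname{erf}\xi)$. Denote the even eigenvalues by $\ell_0<0<\ell_1<\ell_2<\cdots$. We claim that

$$\ell_1<6<|\ell_0|<7.46\le\ell_2.\tag{19}$$

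Comparison with the harmonic oscillator gives $\ell_1<6$. The trial function $e^{-2\xi^2}$ gives $\ell_0\le25/8-4\pi\sqrt{2/3}<-7$. From $e^{-2\xi^2}\le\operatorname{sech}^2(\sqrt2\xi)$ and the Pöschl-Teller ground-state energy,

$$\ell_0\ge1-\tfrac12\big(\sqrt{1+8\pi}-1\big)^2>-7.46.$$

For the last inequality in (19), consider the even solution of $u''+Pu=0$, with $P=6.46-\xi^2+4\pi e^{-2\xi^2}$. Its Prüfer angle, defined by $\tan\vartheta=\sqrt P\,u/u'$, starts at $\pi/2$ and satisfies $\vartheta'\le\sqrt P+|P'|/(4P)$. Its increase on $[0,1.26]$ is at most

$$\Big(1.26\int_0^{1.26}P\Big)^{1/2}+\frac14\ln\frac{P(0)}{P(1.26)}<4.385+0.316<\frac{3\pi}2.$$

So $u$ has at most one zero there.

For $\xi\ge1.26$ we have $4\pi e^{-2\xi^2}<0.54$. Hence $(2\xi^3-3\xi)e^{-\xi^2/2}$ is a positive supersolution, and $u$ has at most one further zero. At most two even eigenvalues therefore lie below $7.46$, which proves (19).

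At $k=0$ the linearization is skew-adjoint, with eigenvalues $\pm i\ell$ for $\ell$ in the spectrum of $H$. By (19), the nonzero ones are simple within each parity class. For small $k$, the symmetry $\lambda\mapsto-\bar\lambda$ keeps any finite number of them on the imaginary axis. The double eigenvalue $0$ persists, because $(0,Q)$ and $(L_+^{-1}wQ,0)$ belong to the generalized kernel.

It remains to exclude large eigenvalues. If $H_-b=\lambda a$, $H_+a=-\lambda b$ and $\operatorname{Re}\lambda\ne0$, then

$$\int(\bar aH_+a+\bar bH_-b)\,\mathrm d\xi=0.$$

This bounds the $\Sigma$ norm of the $L^2$-normalized eigenvector, and hence $|\lambda|$, uniformly for small $k$. Part (f) follows, and the theorem is proved. ∎

## IV. Time-dependent potential and nonlinearity

Let $\gamma(t)>0$ and $\Gamma(t)$ be smooth, and consider

$$V=\frac12\Big(\gamma^4+\frac{\gamma\gamma_{tt}-2\gamma_t^2}{\gamma^2}\Big)x^2-\frac{\varepsilon\gamma^2}2e^{-2\gamma^2x^2},\qquad g=\frac{G\gamma}2e^{-3\gamma^2x^2-2\int_0^t\Gamma}.\tag{20}$$

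This is the modulated model of Ref. [4], with one correction. A factor $e^{8\int\Gamma}$ multiplies $\gamma^4$ there, but substitution of the exact solutions shows that it must be omitted.

The lens transformation (see Ref. [16])

$$\psi=\sqrt\gamma\,\exp\Big(\int_0^t\Gamma-\frac{i\gamma_tx^2}{2\gamma}\Big)\,\Psi\Big(\gamma x,\int_0^t\gamma^2\Big)$$

maps all solutions $\Psi$ of Eqs. (1) and (2) with $\omega=1$ onto the solutions of Eqs. (1) and (20). In particular, it maps (3) to the modulated exact solutions. We measure distances by the $\Sigma$ norm of $\Psi$. This is uniformly equivalent to the $\Sigma$ norm of $\psi$ if $\gamma$, $1/\gamma$, $\gamma_t$ and $\int_0^t\Gamma$ are bounded.

**Corollary.** *If $\int_0^\infty\gamma^2\,\mathrm dt=\infty$, the theorem holds for the modulated solutions, with spectral statements referring to the equation for $\Psi$.*

Within this class, stability does not depend on the modulation or on the gain or loss.

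## V. Conclusions

We have shown that the stability of the exact solutions depends only on $n$, $k$ and the sign of $G$. For $k'^2\le10^{-5}$ we have classified every $n$ and both signs. Every attractive multi-peak solution is already unstable for $k^2\ge0.97$, and the attractive two-peak family passes from spectral stability to instability as $k$ grows.

Parts (a) and (e) prove nonlinear stability at every modulus used for the one-peak examples of Ref. [4]. They also cover the purely harmonic case $k^2=1/2$ of Refs. [2,3].

The thresholds are sufficient conditions and are not claimed to be sharp. Three questions remain open:

- For the attractive one-peak solution with $0.8<k^2<1-10^{-5}$, we have reduced the criterion to the sign of the quadrature (16), but have not proved that sign.
- The multi-peak solutions outside the ranges of the theorem are not classified.
- Parts (c) and (f) give spectral stability only; nonlinear stability in these cases is unresolved.
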